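\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\qq}{\mathfrak q}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Summable Fourier series on arbitrary bounded sets]{Summable non-harmonic Fourier series on arbitrary bounded sets}
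\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\R$ be any bounded set of positive measure. We prove that $L^2(S)$ contains a complete and minimal system of exponentials whose Fourier series converge unconditionally after fixed brackets are inserted. In particular, these series admit a linear summation method. The frequencies lie in an arbitrarily thin strip and approach the real axis. By an example of Kozma, Nitzan and Olevskii, the statement is false without brackets. The proof rests on a dichotomy: either $S$ is a finite union of intervals, or every closed subspace of $L^2(S)$ is a limit of spans of exponentials.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $S\subset\R$ be a bounded measurable set of positive measure, and put $e_\la(x)=e^{i\la x}$. Suppose that the system $\mathcal E(\La)=\{e_\la\}_{\la\in\La}$, $\La\subset\CC$, is complete and minimal in $L^2(S)$, with biorthogonal system $\{\phi_\la\}$. Then every $f\in L^2(S)$ has a formal expansion
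\begin{equation}\label{series}
f\sim\sum_{\la\in\La}(f,\phi_\la)e_\la .
\end{equation}
In this article we ask whether, for a given $S$, one can choose $\La$ so that \eqref{series} reproduces $f$.

\begin{definition}
The system admits a \emph{linear summation method} if there are numbers $w(\la,n)$, tending to $1$ as $n\to\infty$ and to $0$ as $\la\to\infty$, such that for every $f$ the series $\sum_\la w(\la,n)(f,\phi_\la)e_\la$ converge, and their sums tend to $f$ in norm.

It is a \emph{Riesz basis with brackets} if there are radii $0=R_0<R_1<\dots$, $R_n\to\infty$, and a constant $C$ such that, for every $f$, the finite sums
$$
f_n=\sum_{R_{n-1}\le|\la|<R_n}(f,\phi_\la)e_\la
$$
satisfy
\begin{equation}\label{brackets}
f=\sum_nf_n\ \text{ unconditionally},\qquad C^{-1}\sum_n\|f_n\|^2\le\|f\|^2\le C\sum_n\|f_n\|^2 .
\end{equation}
\end{definition}

The second property implies the first, with $w(\la,n)=1$ for $|\la|<R_n$ and $w(\la,n)=0$ otherwise.

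On an interval such questions are studied through the generating function $G$ of $\La$. Pavlov \cite{Pav} described the exponential Riesz bases by a Muckenhoupt condition on $G$ and a separation condition on $\La$. Belov and Lyubarskii \cite{BL} found that the first condition alone gives summability.

\begin{known}
If $G$ has exponential type $\pi$ in both half-planes and $|G|^2\in(A_2)$ on $\R$, then $\mathcal E(\La)$ admits a linear summation method in $L^2(-\pi,\pi)$.
\end{known}

Some hypothesis is needed here: Baranov, Belov and Borichev \cite{BBB} showed that $f$ need not even belong to the closed span of the terms of \eqref{series}.

For other sets this approach is not available, and the basic problem is to find at least one good system. The two parts of the next theorem are due to Kozma and Nitzan \cite{KN} and to Kozma, Nitzan and Olevskii \cite{KNO}, respectively.

\begin{known}\label{B}
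{\rm(i)} If $S$ is a finite union of bounded intervals, then $L^2(S)$ has a Riesz basis $\mathcal E(\La)$ with $\La\subset\R$.
{\rm(ii)} There is a bounded set $S\subset\R$ for which no such basis exists.
\end{known}

More sets without exponential Riesz bases were found recently \cite{Lee,OC,Wan}. On the positive side, every set of finite measure carries a complete exponential system of critical density \cite{OU} and an exponential frame \cite{NOU}. A frame gives convergent expansions, but in general they are not unique. Freeman, Liehr and Taylor \cite{FLT} constructed an exponential Schauder basis in a weighted space $L^2(w)$, for a specially chosen weight $w$. These results leave open whether convergence and uniqueness can be had together on a prescribed set. We show that they can.

\begin{theorem}\label{main}
Let $S\subset\R$ be a bounded measurable set of positive measure, and let $0<\eta<1$. There is a sequence $\La\subset\{|\Im z|<\eta\}$, with $|\la|\to\infty$ and $\Im\la\to0$, such that $\mathcal E(\La)$ is complete and minimal in $L^2(S)$ and is a Riesz basis with brackets. If $S$ is not a finite union of intervals, one can take $C=1+\eta$ in \eqref{brackets}.
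\end{theorem}

Here and below sets are considered up to null sets. Thus every bounded set carries an exponential system with a linear summation method, and hence a hereditarily complete one. This includes the set from Theorem~\ref{B}(ii) and all Cantor sets of positive measure.

\begin{remark}
The brackets cannot be dropped. Suppose $\mathcal E(\La)$ is a Riesz basis and $\Im\la\to0$. Replacing each $\la$ by $\Re\la$ is a compact perturbation of the operator $c\mapsto\sum c_\la e_\la$, so the new operator is Fredholm of index zero. Real exponentials are complete, and therefore a change of finitely many frequencies gives a Riesz basis with real frequencies. This is impossible for the set from Theorem~\ref{B}(ii).
\end{remark}

We deduce Theorem \ref{main} from the following result. Write $E(\La)$ for the closed span of $\mathcal E(\La)$ in $L^2(S)$, and $\PP_M$ for the orthogonal projection onto a subspace $M$.

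\begin{theorem}\label{dense}
Let $S\subset\R$ be a bounded measurable set of positive measure, and let $\eta>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $S$ is not a finite union of intervals.
\item[(b)] For every closed subspace $M\subset L^2(S)$ there are finite sets $\La_l\subset\{|\Im z|<\eta\}$ such that $\PP_{E(\La_l)}\to\PP_M$ strongly.
\end{itemize}
\end{theorem}

\begin{remark}
Non-real frequencies are necessary in Theorem \ref{dense}. Indeed, if $S=-S$ and $\La\subset\R$, then $E(\La)$ is invariant under $f(x)\mapsto\overline{f(-x)}$. We do not know whether the sequence in Theorem \ref{main} can always be taken real, or separated.
\end{remark}

The main idea is the following. If $\sum c_\la e_\la=0$ on $S$, then
$$
t^{-1}\sum c_\la e_{\la+t\delta_\la}\longrightarrow ix\sum c_\la\delta_\la e_\la,\qquad t\to0 .
$$
So a small motion of the frequencies turns a linear relation into a new vector of the span, and this vector can be prescribed through the numbers $\delta_\la$. The difficulty is to obtain one prescribed vector while the rest of the span stays almost orthogonal to a given finite-dimensional space.

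{\bf Structure of the article.} Section \ref{s2} contains the preliminary facts and states the key proposition. We prove it in Section \ref{s3} for sets that are not open, and in Section \ref{s4} for open sets. Both theorems are derived in Section \ref{s5}.

Functions in $L^2(S)$ are extended by zero, $\hat g(z)=\int g(x)e^{-izx}dx$, and $\T=\R/\Z$. We write $U\lesssim V$ if $U/V$ is bounded above.

\section{Limits of exponential subspaces}\label{s2}

\subsection{The key proposition}
Fix $\eta>0$ and let $\Sigma=\{|\Im z|<\eta\}$. Let $\mathcal C(S)$ be the class of subspaces $M$ that can be approximated as in Theorem \ref{dense}(b). It is closed under strong limits of projections, and it contains $E(\La)$ for every $\La\subset\Sigma$. Given an orthonormal system $v_1,\dots,v_m,f$ in $L^2(S)$, put
\begin{equation}\label{Delta}
\Delta=\Delta(S)=\inf_{M\in\mathcal C(S)}\Bigl(\sum_i\|\PP_Mv_i\|^2+\|f-\PP_Mf\|^2\Bigr).
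\end{equation}

\begin{proposition}\label{key}
If $S$ is not a finite union of intervals, then $\Delta=0$ for every $\eta$ and every orthonormal system $v_1,\dots,v_m,f$.
\end{proposition}

The number $\Delta$ depends continuously on $v_1,\dots,v_m,f$, so we may take these functions from any dense linear subspace. It does not change if $S$ and the functions are translated or dilated, provided that $\eta$ is rescaled accordingly.

\subsection{Random projections}
The next lemma allows us to work with measures in place of sets of frequencies. The identity behind it is known in the theory of determinantal sampling, see \cite{MDK} and \cite[Corollary 2]{FSS}.

\begin{lemma}\label{dpp}
Let $\omega$ be a locally finite positive measure on $\Sigma$, and let $\qq(g)=\int|(g,e_\la)|^2d\omega(\la)$. Then, for all $w_i\in L^2(S)$,
\begin{equation}\label{soft}
\Delta\le\sum_i\bigl(\|v_i-w_i\|^2+\qq(w_i)\bigr)+\sup_{g\in L^2(S)}\bigl(2\Re(f,g)-\|g\|^2-\qq(g)\bigr).
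\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\omega$ has finite support. Put $u_\la=\omega(\{\la\})^{1/2}e_\la$ and $F=\sum(\cdot,u_\la)u_\la$. For $B\subset\supp\omega$ let $G_B$ be the Gram determinant of $\{u_\la\}_{\la\in B}$. Then $\det(I+F)=\sum_BG_B$. The same formula for the family enlarged by a vector $h$ reads
$$
\det(I+F)\bigl(1+((I+F)^{-1}h,h)\bigr)=\sum_BG_B\bigl(1+\|h-\PP_{E(B)}h\|^2\bigr).
$$
Choose $B$ at random, with probability proportional to $G_B$. The mean of $\|h-\PP_{E(B)}h\|^2$ is then
$$
((I+F)^{-1}h,h)=\sup_g\bigl(2\Re(h,g)-\|g\|^2-\qq(g)\bigr)=\|h\|^2-\inf_g\bigl(\|h-g\|^2+\qq(g)\bigr).
$$
Taking $h=v_i$ and $h=f$ we get \eqref{soft}. The case of compact support follows by approximating $F$ in norm.

In general, restrict $\omega$ to increasing compact sets which exhaust $\Sigma$. The corresponding forms $\qq_l$ are weakly continuous on bounded sets and increase to $\qq$. The suprema for $\qq_l$ are attained in the unit ball. Passing to a weak limit of the maximizers, we see that these suprema tend to the supremum for $\qq$.
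\end{proof}

For $c,b\in\ell^2$ put $[c,b]=\sum|c_\la||b_\la|$. This is a continuous function on $\ell^2\times\ell^2$.

\begin{lemma}\label{overlap}
Let $\Gamma\subset\Sigma$ be separated, and let $T:\ell^2(\Gamma)\to L^2(S)$ be the synthesis operator $Tc=\sum c_\la e_\la$. Then, for all $c\in\ell^2(\Gamma)$ and $w_i\in L^2(S)$,
$$
\Delta\le\sum_i\|v_i-w_i\|^2+\|f-Tc\|^2+2\sum_i[c,T^*w_i].
$$
\end{lemma}

\begin{proof}
Place masses $\omega_\la>0$ at the points of $\Gamma$. The supremum in \eqref{soft} is at most $\|f-Tc\|^2+\sum|c_\la|^2/\omega_\la$, and $\qq(w_i)=\sum\omega_\la|(T^*w_i)_\la|^2$. Now take the infimum over each $\omega_\la$.
\end{proof}

\subsection{Periodic frequencies}\label{periodic}
We use the standard decomposition into fibers, as in \cite{Kol}. Put
$$
S_x=\{j\in\Z:x+j\in S\},\qquad \nu(x)=\#S_x .
$$
Then $L^2(S)$ is the direct integral of the spaces $\ell^2(S_x)$ over $x\in[0,1)$. Let $A\subset\R$ be a finite set whose points are distinct modulo $2\pi$. We identify $c\in\ell^2(A+2\pi\Z)$ with the function $\chi\in L^2(\T;\CC^A)$ given by $\chi_\alpha(x)=\sum_kc_{\alpha+2\pi k}e^{2\pi ikx}$. Put
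$$
(T_0\chi)(y)=\sum_{\alpha\in A}e^{i\alpha y}\chi_\alpha(y),\qquad (T_1\chi)(y)=iy\,(T_0\chi)(y),\qquad y\in S .
$$
Thus $T_0$ is the synthesis operator of $A+2\pi\Z$. Both operators act fiber by fiber, through matrices $T_0(x),T_1(x):\CC^A\to\ell^2(S_x)$. Up to unitary diagonal factors there are only finitely many matrices $T_0(x)$. Hence $M_0=\ran T_0$ is closed.

A \emph{multiplier} is an operator $D:(c_\la)\mapsto(\delta_\la c_\la)$, where $(\delta_\la)$ is a bounded complex sequence. Translating a coordinate $\chi_\alpha$, or convolving it with a function from $L^2(\T)$, gives a multiplier. The synthesis operator of the frequencies $\la+\delta_\la$ equals
\begin{equation}\label{taylor}
\sum_{j\ge0}\frac{(iy)^j}{j!}T_0D^j=T_0+T_1D+O(\|D\|^2),\qquad \|D\|\to0 .
\end{equation}

We call $A$ \emph{generic} if the numbers $\zeta_\alpha=e^{i\alpha}$ are algebraically independent over $\mathbb Q$.

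\begin{lemma}\label{rank}
Let $A$ be a translate of a generic set, let $B\subset A'\subset A$, and let $P\subset\Z$ be finite. The matrix with columns $(\zeta_\alpha^j)_{j\in P}$, $\alpha\in A'$, and $(j\zeta_\alpha^j)_{j\in P}$, $\alpha\in B$, has maximal rank.
\end{lemma}

\begin{proof}
A translation of $A$ multiplies the rows by non-zero numbers, so let $A$ be generic. Deleting rows, or deleting columns (those from $B$ first), we may assume that the matrix is square. Its determinant is a Laurent polynomial in the $\zeta_\alpha$ with integer coefficients. The lexicographically largest monomial arises only by giving the one or two largest rows to the first $\alpha$, the next ones to the second $\alpha$, and so on. Up to sign, its coefficient is a product of differences of distinct integers. So the determinant is not zero.
\end{proof}

\section{Sets that are not open}\label{s3}

Let $O$ be the largest open set with $|O\setminus S|=0$. In this section we prove Proposition \ref{key} when $|O|<|S|$. We may assume that
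$$
|S|=1,\qquad |O|=1-8c\quad(c>0),\qquad S\subset(1,\infty),
$$
and that $v_1,\dots,v_m,f$ are bounded.

\subsection{Choice of the scale}

\begin{lemma}\label{scale}
Along some sequence of real numbers $N\to\infty$, the counting function $\nu$ of the set $NS$ satisfies
$$
\int_0^1(\nu-N)^2dx=o(N),\qquad \operatorname{ess\,inf}\nu\le(1-8c)N .
$$
\end{lemma}

\begin{proof}
By Parseval's identity the integral equals $N^2\sum_{l\ne0}|\hat 1_S(2\pi lN)|^2$. We have
$$
\int_R^{2R}\sum_{l\ne0}|\hat1_S(2\pi lN)|^2dN\lesssim\int_R^\infty|\hat1_S(2\pi\xi)|^2d\xi\to0,\qquad R\to\infty .
$$
So the first estimate holds on a set of $N\in[R,2R]$ of positive measure. Let $H$ be the set of the corresponding steps $h=1/N$, where $R>1$ is now fixed.

Choose $j_0$ so that $x+jh\in S$, $0<x<1$, $h\in H$ imply $1\le j\le j_0$. The mean number of points of $x+h\Z$ in $O$, for $0<x<h$, is $|O|/h$. Hence there is $P\subset\{1,\dots,j_0\}$ such that, with $H'=\{h\in H:\#P\le|O|/h\}$ and $E_j=\R\setminus O$,
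\begin{equation}\label{pattern}
\int_{H'}\int_0^1\prod_{1\le j\le j_0,\ j\notin P}1_{E_j}(x+jh)\,dx\,dh>0 .
\end{equation}

We claim that the sets $E_j$ can be replaced by $\R\setminus S$, one after another, without losing \eqref{pattern}. Fix an index $l$ in the product and substitute $y=x+lh$. The integral becomes $\int_{E_l}\Phi(y)\,dy$, where
$$
\Phi(y)=\int_{H'}1_{(0,1)}(y-lh)\prod_{j\ne l}1_{E_j}(y+(j-l)h)\,dh .
$$
All the coefficients of $h$ are non-zero, so $\Phi$ is continuous, by continuity of translations in $L^1$. The open set $\{\Phi>0\}$ is not contained in $O$. By maximality of $O$, it meets $\R\setminus S$ in a set of positive measure. This proves the claim.

Consequently, for some $h\in H'$ and for a set of $x$ of positive measure, the progression $x+h\Z$ has at most $\#P\le|O|/h$ points in $S$.
\end{proof}

From now on we replace $S$ by $NS$ and dilate $v_i$ and $f$ unitarily, so that $|v_i|^2,|f|^2\lesssim1/N$. The symbol $o(\cdot)$ refers to $N\to\infty$. Since $\Delta$ does not depend on $N$, it suffices to show that $\Delta=o(1)$. Put
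$$
r=\operatorname{ess\,inf}\nu,\qquad n=\lfloor(1-3c)N\rfloor .
$$
Then $r<n$ and $2n-r\ge(1+2c)N-2$ for large $N$. Lemma \ref{scale} gives
\begin{equation}\label{typical}
n<\nu<2n-r\ \text{ off a set of measure }o(1),\qquad \int_0^1(n-\nu)_+dx=o(1).
\end{equation}

\subsection{Choice of the set $A$}

\begin{lemma}\label{cosets}
There is a generic set $A$ with $\#A=n$ such that $\|\PP_{M_0}v\|=o(1)$ for $v=v_1,\dots,v_m,f$.
\end{lemma}

\begin{proof}
Let $\Omega=(-\pi c,\pi c)$, $\Omega'=(-\pi,\pi)\setminus\Omega$, and let $\Pi$ be the projection of $\ell^2(\Z)$ onto the sequences with spectrum in $\Omega$. Its matrix is $(a_{j-k})$, where $a\in\ell^2$ and $a_0=c$. Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $u_x$ for the operator of multiplication by $(u(x+j))_{j\in\Z}$. If $u$ is the $N$-dilate of a fixed function from $L^2(\R)$, then, by dominated convergence,
\begin{equation}\label{comm}
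\int_0^1\|\Pi u_x-u_x\Pi\|_2^2\,dx=\sum_l|a_l|^2\|u(\cdot+l)-u\|^2=o(\|u\|^2).
\end{equation}
This applies to $u=1_S$. Also $\int_0^1\!\int_0^1\#(S_x\triangle S_{x'})\,dx\,dx'\le\int_{-1}^1|S\triangle(S+t)|\,dt=o(N)$. So one of the fibers, $P=S_{x'}$, satisfies
$$
\rho:=\|\Pi1_P-1_P\Pi\|_2^2=o(N),\qquad\int_0^1\#(S_x\triangle P)\,dx=o(N).
$$
In particular $\#P=N+o(N)$.

We choose the points of $A$ one at a time. Let $\mathbf e_\alpha=(e^{i\alpha j})_{j\in\Z}$. Let $R_k$ be the projection onto the span of the first $k$ chosen vectors $1_P\mathbf e_\alpha$, and put $t_k=\tr\Pi R_k$, $X=1_P-R_k$. For $k<n$,
\begin{gather*}
\frac1{2\pi}\int_{\Omega'}\|X\mathbf e_\alpha\|^2d\alpha=\tr X(I-\Pi)\ge(1-c)\#P-k\ge cN,\\
\frac1{2\pi}\int_{\Omega'}\|\Pi X\mathbf e_\alpha\|^2d\alpha=\|\Pi X(I-\Pi)\|_2^2\le2(\rho+t_k).
\end{gather*}
Adding the point $\alpha$ increases $t_k$ by $\|\Pi X\mathbf e_\alpha\|^2/\|X\mathbf e_\alpha\|^2$. This is at most $2(\rho+t_k)/(cN)$ for a set of $\alpha$ of positive measure, so we can also keep $A$ generic. We arrive at $t_n\le e^{2/c}\rho=o(N)$.

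Let $R(x)$ be the projection onto the span of $1_{S_x}\mathbf e_\alpha$, $\alpha\in A$. The combinations of the $\mathbf e_\alpha$ which vanish on $S_x\triangle P$ give a common subspace of $\ran R(x)$ and $\ran R_n$, of codimension at most $\#(S_x\triangle P)$. Hence $\tr\Pi R(x)\le t_n+\#(S_x\triangle P)$. Therefore, by \eqref{comm},
\begin{align*}
\frac1{2\pi}\int_\Omega\|\PP_{E(A+\theta+2\pi\Z)}v\|^2d\theta&=\int_0^1\|R(x)v_x\Pi\|_2^2\,dx\\
&\le2\|v\|_\infty^2\int_0^1\tr\Pi R(x)\,dx+o(1)=o(1).
\end{align*}
Sum these estimates over $v$ and replace $A$ by a suitable $A+\theta$. This set is generic for all but countably many $\theta$.
\end{proof}

\subsection{Admissible pairs}
We now describe what happens when linear relations are converted into vectors several times in succession.

\begin{definition}
A pair of closed subspaces $\NN\subset L^2(\T;\CC^A)$, $M\subset L^2(S)$ is \emph{admissible} if
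\begin{equation}\label{adm}
\Delta\le\sum_i\|v_i-w_i\|^2+\|f-p-T_1D\chi\|^2+2\sum_i[\chi,D^*T_1^*w_i+b_i]
\end{equation}
for all multipliers $D$ and all $\chi\in\NN$, $p\in M$, $w_i\perp M$, $b_i\perp\NN$.
\end{definition}

\begin{lemma}\label{step}
{\rm(i)} The pair $(\ker T_0,M_0)$ is admissible.

{\rm(ii)} Let $(\NN,M)$ be admissible, let $D_0$ be a multiplier, and put $L=\PP_{M^\perp}T_1D_0:\NN\to M^\perp$. Then $(\ker L,\,M\oplus\overline{\ran L})$ is admissible.
\end{lemma}

\begin{proof}
By continuity, it is enough to check \eqref{adm} for dense sets of $p$ and $b_i$.

(i) Let $p=T_0\chi'$ and $b_i=T_0^*g_i$. Apply Lemma \ref{overlap} to the frequencies $\la+t\delta_\la$, the coefficients $\chi/t+\chi'$ and the functions $w_i+tg_i$. By \eqref{taylor}, the synthesis operator $T$ satisfies
$$
T(\chi/t+\chi')=p+T_1D\chi+O(t),\qquad T^*(w_i+tg_i)=t(D^*T_1^*w_i+b_i)+O(t^2).
$$
Let $t\downarrow0$.

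(ii) We have to prove \eqref{adm} for $\chi\in\ker L$ and $w_i\in\ker L^*$, with $p+L\chi'$ in place of $p$ and $b_i+L^*g_i$ in place of $b_i$. Here $p\in M$, $\chi'\in\NN$, $b_i\perp\NN$, $g_i\perp M$. Use the admissibility of $(\NN,M)$ with
\begin{gather*}
D^t=D+D_0/t,\qquad\chi^t=\chi+t\chi',\qquad w_i^t=w_i+tg_i,\\
p^t=p-t^{-1}\PP_MT_1D_0\chi^t,\qquad b_i^t=b_i-t^{-1}\PP_{\NN^\perp}D_0^*T_1^*w_i^t .
\end{gather*}
Since $L\chi^t=tL\chi'$ and $L^*w_i^t=tL^*g_i$, we have
$$
p^t+T_1D^t\chi^t=p+L\chi'+T_1D\chi^t,\qquad (D^t)^*T_1^*w_i^t+b_i^t=D^*T_1^*w_i^t+b_i+L^*g_i .
$$
Again let $t\downarrow0$.
\end{proof}

\subsection{Concentration of the relations}
The space $\ker T_0$ is infinite-dimensional. We spend most of it on vectors that live on a small set, in such a way that the remaining relations concentrate near finitely many points of $\T$. The argument is modelled on Doob's proof of the consistency of Bayes estimates \cite{Doob}.

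Split $A=A_0\cup A_1$ with $\#A_0=r$, $\#A_1=n-r$. Let $\tau_u\chi=\chi(\cdot-u)$. For a positive integer $q$, let $\mathcal T_q$ be the space of operators on $L^2(\T;\CC^{A_1})$ of the form
$$
t=\sum_{u\in q^{-1}\Z/\Z}t_u\tau_u,
$$
where the $t_u$ are constant diagonal matrices.

\begin{lemma}\label{select}
There are an integer $q$ and a subspace $M=\int^\oplus M(x)\,dx\supset M_0$, with $M(x)=M_0(x)$ off a set of measure $o(1)$, such that
\begin{equation}\label{finite}
\Delta\le\sum_i\|v_i-w_i\|^2+\dist^2(f-T_1\phi,M)
\end{equation}
whenever $\phi\in L^2(\T;\CC^{A_1})$ and $w_i\perp M+T_1\mathcal T_q\phi$.
\end{lemma}

\begin{proof}
\emph{Step 1: the sequence of pairs.} Let $\mathbf u_\alpha$ be the coordinate vectors of $\CC^A$. Start with $(\NN_0,M_0)$, $\NN_0=\ker T_0$, and let $\alpha=\alpha(k)$ run through $A_1$ periodically. Obtain $(\NN_k,M_k)$ from the previous pair by Lemma \ref{step}(ii), with
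$$
D_0\chi=\chi_\alpha(\cdot-s_k)\mathbf u_\alpha .
$$
The shifts $s_k\in\T$ are chosen in Step 2. All these subspaces are direct integrals. Put
$$
Z_\alpha^k=\{z\in\T:T_1(z)\mathbf u_\alpha\in M_k(z)\}.
$$
The $k$th step acts on the fibers as follows. Suppose that $x+s_k\notin Z_\alpha^{k-1}$ and that the coordinate $\xi_\alpha$ does not vanish identically on $\NN_{k-1}(x)$. Then $\NN_{k-1}(x)$ is cut down by the equation $\xi_\alpha=0$, and $M_{k-1}(x+s_k)$ gains one dimension. In all other cases both fibers stay the same.

Let $M$ be the closure of $\bigcup M_k$. By the above, Lemma \ref{rank} and \eqref{typical},
$$
\int_0^1\bigl(\dim M(x)-\dim M_0(x)\bigr)dx\le\int_0^1\dim\NN_0(x)\,dx=\int_0^1(n-\nu)_+dx=o(1).
$$
Call $z$ \emph{good} if $n<\nu(z)<2n-r$ and $M(z)=M_0(z)$. The good points have measure $1-o(1)$.

Put $J=\{\nu<n\}$ and $J_0=\{\nu=r\}\subset J$, so that $|J_0|>0$. The sets $Z_\alpha^k$ increase to a set $Z_\alpha$. By Lemma \ref{rank} they contain $J$ and contain no good points. Hence
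\begin{equation}\label{proper}
0<|Z_\alpha|<1 .
\end{equation}
Define
$$
J_\alpha^k=J\cap\bigcap_{l\le k,\ \alpha(l)=\alpha}(Z_\alpha^{l-1}-s_l),\qquad\alpha\in A_1 .
$$
These sets have two properties.
\begin{itemize}
\item[(P1)] If $\chi\in\NN_k$, then $\chi_\alpha=0$ off $J_\alpha^k$.
\item[(P2)] If $x\in J_0\cap J_\alpha^k$, then $\NN_k(x)$ contains a vector $\xi^\alpha(x)\in\mathbf u_\alpha+\CC^{A_0}$, bounded uniformly in $x$.
\end{itemize}
The first is clear from the description of the steps. For the second, note that when $x\in J_0$ the columns of $T_0(x)$ indexed by $A_0$ form a basis of the fiber. So $\NN_0(x)$ contains exactly one such vector. It is not affected by the steps with other indices, and it survives the steps with index $\alpha$ because $x\in J_\alpha^k$.

\emph{Step 2: the shifts.} Let $X_\alpha$, $\alpha\in A_1$, be independent random points, uniformly distributed on $J$. At the $k$th step, given all earlier choices, pick $z_k$ uniformly in $Z_{\alpha(k)}^{k-1}$ and put $s_k=z_k-X_{\alpha(k)}$. The sets $Z_\alpha^{k-1}$ depend only on $s_1,\dots,s_{k-1}$. Thus the joint density of $(X_\alpha)$ and $s_1,\dots,s_k$ is $\prod_\alpha1_{J_\alpha^k}(x_\alpha)$ times a function of the shifts alone. Hence the conditional law of $X_\alpha$ given $s_1,\dots,s_k$ is the normalized Lebesgue measure $\mu_\alpha^k$ on $J_\alpha^k$.

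Let $\mathcal F$ be the $\sigma$-algebra generated by all the shifts. By the martingale convergence theorem, $\mu_\alpha^k(J_0)\to\mathbb P(X_\alpha\in J_0\mid\mathcal F)$ almost surely. The limit is almost surely positive on the event $\{X_\alpha\in J_0\}$. So, with positive probability,
\begin{equation}\label{mass}
\lim_k\mu_\alpha^k(J_0)>0\quad\text{for all }\alpha\in A_1 .
\end{equation}

For $j\in\Z$ let $\gamma_\alpha(j)$ be the mean of $e^{2\pi ijz}$ over $Z_\alpha$; it is $\mathcal F$-measurable. By the strong law for bounded martingale differences, the averages of $e^{2\pi ijs_k}$ over the steps with index $\alpha$ tend almost surely to $\gamma_\alpha(j)e^{-2\pi ijX_\alpha}$. So this product is $\mathcal F$-measurable too. Martingale convergence now gives
$$
\int e^{-2\pi ijx}d\mu_\alpha^k(x)\to e^{-2\pi ijX_\alpha}\quad\text{almost surely on }\{\gamma_\alpha(j)\ne0\}.
$$
Fix an outcome for which all these relations and \eqref{mass} hold. By \eqref{proper}, for each $\alpha$ there is $j_\alpha>0$ with $\gamma_\alpha(j_\alpha)\ne0$. Put $q=\prod j_\alpha$. Since the limits above have modulus one, the $\mu_\alpha^k$-measure of any neighbourhood of $X_\alpha+q^{-1}\Z$ tends to $1$.

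\emph{Step 3: proof of \eqref{finite}.} By \eqref{mass}, along a subsequence of $k$ we can find points $x_\alpha\in X_\alpha+q^{-1}\Z$ and a number $\delta>0$ such that the sets
$$
B_\alpha^k=J_0\cap J_\alpha^k\cap\{x:\dist(x,x_\alpha)\le1/(2q)\}
$$
satisfy $|B_\alpha^k|\ge\delta|J_\alpha^k|$. By (P2), the function $\chi^k=\sum_{\alpha\in A_1}|B_\alpha^k|^{-1}1_{B_\alpha^k}\xi^\alpha$ belongs to $\NN_k$. For $\alpha\in A_1$ its coordinate $\chi_\alpha^k$ is a probability density which tends weakly to the point mass at $x_\alpha$, and $\|\chi_\alpha^k\|^2\le(\delta|J_\alpha^k|)^{-1}$.

Let $D$ be zero on the coordinates from $A_0$, and let it be convolution with $\phi_\alpha(\cdot+x_\alpha)$ on each coordinate $\alpha\in A_1$. Then $D\chi^k\to\phi$ in $L^2$. The function $g_i=D^*T_1^*w_i$ has zero coordinates in $A_0$, and
$$
g_{i,\alpha}(x)=\bigl(w_i,\,T_1[\phi_\alpha(\cdot+x_\alpha-x)\mathbf u_\alpha]\bigr),\qquad\alpha\in A_1 .
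$$
These functions are continuous. They vanish on $x_\alpha+q^{-1}\Z$, because $w_i\perp T_1\mathcal T_q\phi$. Let $b_i^k$ have the coordinates $-g_{i,\alpha}1_{\T\setminus J_\alpha^k}$, $\alpha\in A_1$, and zero coordinates in $A_0$. Then $b_i^k\perp\NN_k$ by (P1). The Cauchy--Schwarz inequality, applied in each coordinate, gives
$$
[\chi^k,g_i+b_i^k]\le\delta^{-1/2}\sum_{\alpha\in A_1}\Bigl(\int|g_{i,\alpha}|^2d\mu_\alpha^k\Bigr)^{1/2}\to0 .
$$
Apply \eqref{adm} to the pair $(\NN_k,M_k)$, with $p=\PP_{M_k}(f-T_1\phi)$, and let $k\to\infty$.
\end{proof}

\subsection{From finitely many vectors to one}
Now let $L=\PP_{M^\perp}T_1$, acting on $L^2(\T;\CC^{A_1})$.

\begin{lemma}\label{scalar}
If $t\in\mathcal T_q$ and $t(\ker L)\subset\ker L$, then $t$ is a multiple of the identity.
\end{lemma}

\begin{proof}
The fibers of $\ker L$ are $K(z)=\{\xi\in\CC^{A_1}:T_1(z)\xi\in M(z)\}$. Applying $t$ to functions supported on short arcs, we get $t_uK(z)\subset K(z+u)$ for every $u$ and almost every $z$.

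Let $z\in[0,1)$ be good, and let $B\subset A_1$ have $\nu(z)-n+1$ elements. This number lies between $2$ and $\#A_1$. By Lemma \ref{rank}, $K(z)$ has codimension $\nu(z)-n$, and $K(z)\cap\CC^B$ is a line. This line is spanned by a vector $(e^{-i\alpha z}\rho_\alpha)_{\alpha\in B}$, where the $\rho_\alpha$ are non-zero elements of the field $\mathbb F=\mathbb Q(\zeta_\alpha:\alpha\in A)$. Therefore a diagonal matrix which preserves $K(z)$ is constant on every such $B$, and so it is scalar. This applies to $t_0$ and to each $t_u^q$.

Suppose that $t_u\ne0$ for some $u\ne0$. Then $t_u$ is invertible, and going round the orbit of $z$ shows that $t_uK(z)=K(z+u)$ almost everywhere. Choose such a $z$ for which both $z$ and the point $z'\in[0,1)$, $z'\equiv z+u$, are good. Then $\nu(z)=\nu(z')$, and $t_u$ maps $K(z)\cap\CC^B$ onto $K(z')\cap\CC^B$. For distinct $\alpha,\alpha'\in B$ we obtain
$$
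\frac{(t_u)_\alpha}{(t_u)_{\alpha'}}\,e^{i(\alpha-\alpha')(z'-z)}\in\mathbb F .
$$
Since $t_u^q$ is scalar, $(\zeta_\alpha/\zeta_{\alpha'})^{q(z'-z)}$ is a $q$th power in $\mathbb F$. But $\mathbb F$ is the field of rational functions in the variables $\zeta_\alpha$, and the integer $q(z'-z)$ is not divisible by $q$. This is a contradiction.
\end{proof}

We can now finish the proof in the case $|O|<|S|$. By Lemma \ref{scale}, the part of $S$ lying over the points that are not good has measure $o(N)$. Together with Lemma \ref{cosets} this gives $\|\PP_Mv\|=o(1)$ for $v=v_1,\dots,v_m,f$. At good points $L(z)$ maps onto $M(z)^\perp$, by Lemma \ref{rank}. Hence there is $\phi^0$ with
$$
\|L\phi^0-f\|=o(1).
$$

Let $\mathcal T'$ be a linear complement to the scalars in $\mathcal T_q$. It is finite-dimensional. So Lemma~\ref{scalar} provides $\psi_1,\dots,\psi_l\in\ker L$ such that $\sum_j\|Lt\psi_j\|^2>0$ for all non-zero $t\in\mathcal T'$. Put
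$$
\psi^k=\sum_{j=1}^le^{2\pi iqkjx}\psi_j\in\ker L,\qquad\phi^k=\phi^0+k\psi^k .
$$
Multiplication by $e^{2\pi iqx}$ commutes with $L$ and with $\mathcal T_q$. By the Riemann--Lebesgue lemma, for each $t\in\mathcal T'$ the vectors $k^{-1}Lt\phi^k$ tend weakly to zero as $k\to\infty$, while the squares of their norms tend to $\sum_j\|Lt\psi_j\|^2$. Also $L\phi^k=L\phi^0$. It follows that the projections onto $L\mathcal T_q\phi^k$ tend strongly to the projection onto the line $\CC L\phi^0$.

Apply \eqref{finite} with $\phi=\phi^k$, taking for $w_i$ the projection of $v_i$ onto $(M\oplus L\mathcal T_q\phi^k)^\perp$. Letting $k\to\infty$ and using $v_i\perp f$, we get
$$
\Delta\le\sum_i\Bigl(\|\PP_Mv_i\|^2+\frac{|(v_i,L\phi^0)|^2}{\|L\phi^0\|^2}\Bigr)+\|f-L\phi^0\|^2=o(1).
$$
Thus $\Delta=0$. \qed

\section{Open sets}\label{s4}

It remains to consider the case where $S=O$ and this set has infinitely many components. We may assume that $v_1,\dots,v_m,f\in C_c^\infty(S)$.

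\subsection{Reduction to finitely many intervals}
For $\beta>0$ let $S^\beta$ be the union of the intervals $(a+\beta,b-\beta)$, where $(a,b)$ runs over the components of $S$ longer than $2\beta$.

\begin{lemma}\label{shrink}
If $v_1,\dots,v_m,f$ are supported in $S^\beta$, then $\Delta(S)\le\Delta(S^\beta)$.
\end{lemma}

\begin{proof}
Put $Q_\pm=(1\pm\frac\beta k\frac d{dx})^k$ and
$$
\qq_k(g)=\|Q_\pm g\|_{L^2(\R)}^2-\|g\|^2=\frac1{2\pi}\int_\R\bigl((1+\beta^2\xi^2/k^2)^k-1\bigr)|\hat g(\xi)|^2d\xi .
$$
The operators $Q_\pm^{-1}$ are contractions on $L^2(\R)$ and are adjoint to each other. As $k\to\infty$ they tend strongly to the translations by $\pm\beta$. We prove two claims.

\emph{Claim 1. If $g_k\in L^2(S)$, $g_k\to g$ weakly, and $\qq_k(g_k)$ is bounded, then $g\in L^2(S^\beta)$.}

The function $g_k$ lies in the Sobolev space $H^k(\R)$, and its derivatives vanish almost everywhere off $S$. Let $U$ be a component of $S$. By maximality of $O$, every neighbourhood of an endpoint of $U$ meets $\R\setminus S$ in positive measure. So $g_k,\dots,g_k^{(k-1)}$ vanish at the endpoints, and $g_k1_U=Q_\pm^{-1}(1_UQ_\pm g_k)$. Passing to the limit, we see that $g1_U$ is supported both in $U+\beta$ and in $U-\beta$.

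\emph{Claim 2. Every $g\in L^2(S^\beta)$ is a norm limit of functions $g_k\in L^2(S)$ with $\qq_k(g_k)\to0$.}

By linearity and density, we may assume that $h=g(\cdot+\beta)$ is supported in $(a,b-2\beta-\eps)$, where $(a,b)$ is a component and $\eps>0$. Let $V_k$ consist of the functions $u(x)e^{kx/\beta}$, where $u$ is a polynomial of degree less than $k$. In the variable $t=2k(b-x)/\beta$, the norm of $L^2(-\infty,b)$ on $V_k$ is proportional to the norm of $u$ in $L^2(\R_+,e^{-t}dt)$. The three-term recurrence for the Laguerre polynomials shows that multiplication by $t$ has norm at most $4d$ on polynomials of degree less than $d$. Hence $\|t^lu\|\le(4(k+l))^l\|u\|$. So the proportion of the squared norm carried by $\{x<b-2\beta-\eps\}$ is at most
$$
\Bigl(\frac{4(k+l)}{(4+2\eps/\beta)k}\Bigr)^{2l}\quad\text{for every }l .
$$
Thus it tends to zero as $k\to\infty$, uniformly on $V_k$. Consequently the projections $h_k$ of $h$ onto $L^2(a,b)\ominus V_k$ tend to $h$.

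The operator $Q_+^{-1}$ is convolution with a multiple of $x^{k-1}e^{-kx/\beta}1_{x>0}$. Since $h_k\perp V_k$, the function $g_k=Q_+^{-1}h_k$ is supported in $[a,b]$. Moreover, $g_k\to g$ and $\qq_k(g_k)=\|h_k\|^2-\|g_k\|^2\to0$. This proves Claim 2.

Now let $\La\subset\Sigma$ be finite and put $Y=\{g\in L^2(S^\beta):g\perp\mathcal E(\La)\}$. Choose $w_i^k\to\PP_Yv_i$ by Claim 2. Apply Lemma \ref{dpp} to these functions and to the form
$$
\qq(g)=\qq_k(g)+s_k\sum_{\la\in\La}|(g,e_\la)|^2,
$$
where $s_k\to\infty$ so slowly that $\qq(w_i^k)\to0$. In the supremum in \eqref{soft} it is enough to consider $g$ with $\|g\|\le2$ and $\qq(g)\le1$. By Claim 1, weak limits of such functions lie in $Y$. Hence $\Delta(S)\le\sum_i\|v_i-\PP_Yv_i\|^2+\|\PP_Yf\|^2$. Take the infimum over $\La$.
\end{proof}

\subsection{Deformation of a periodic system}\label{deform}
In this subsection $S$ denotes a set of the following special form. Let $S^*$ be a union of $k$ intervals $(a_j,b_j)$ with integer endpoints, disjoint closures and lengths at least $2$. Let $0<\sigma<1/2$ and
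\begin{equation}\label{special}
S=\bigcup_{j=1}^k(a_j+s_j,\,b_j-s_j'),\qquad\tfrac12-\sigma\le s_j,s_j'<\tfrac12 .
\end{equation}
Put $P=\Z\cap S^*$, $n=\#P+1$ and $J=(-\min s_j',\min s_j)$. Then $S_x=P$ for $x\in J$, and $\nu(x)\ge n$ for almost all $x\notin J+\Z$.

Let $A$ be a translate of a generic set with $n$ points. By Lemma \ref{rank} there is, up to a factor, exactly one relation
$$
\sum_{\alpha\in A}\kappa_\alpha\zeta_\alpha^j=0,\qquad j\in P,
$$
and all the $\kappa_\alpha$ are non-zero. Extend $\kappa$ periodically to $A+2\pi\Z$. By the Poisson formula, $\sum\kappa_\la e_\la=0$ on $S^*$ in the sense of distributions. Looking at the fibers, we find that
\begin{equation}\label{kernel}
\ker T_0=\{(\kappa_\la\hat\chi(\la)):\chi\in L^2(J)\},
\end{equation}
and that all functions from $Y_0=L^2(S)\ominus M_0$ vanish on $J+\Z$.

Let $U_1,\dots,U_m$, $m<k$, be components of $S$, and let $U_i^*\supset U_i$ be the corresponding components of $S^*$. Let $r_i\in C_c^\infty(\R)$ satisfy
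\begin{equation}\label{support}
U_i^*+\supp r_i\subset S\setminus(U_1\cup\dots\cup U_m).
\end{equation}
Put $(\KK p)(x)=\int p(x+t)r_i(t)\,dt$ for $x\in U_i^*$, and $\KK p=0$ elsewhere. By restriction, $\KK$ is a bounded operator on $L^2(S)$, and
$$
\KK^2=0,\qquad\KK^*y=\sum_i(y1_{U_i})*\bar r_i .
$$

\begin{lemma}\label{graph}
The subspace $(I+\KK)M_0$ belongs to $\mathcal C(S)$.
\end{lemma}

\begin{proof}
For $d,\delta\in\ell^2(A+2\pi\Z)$ write $c_\la=\kappa_\la+d_\la$ and $\la'=\la+\delta_\la$. Consider two analytic maps from $\ell^2\times\ell^2$ to $L^2(S^*)$:
$$
\Psi(d,\delta)=T_0d+\sum_{j\ge1}\frac{(iy)^j}{j!}T_0(c\delta^j),\qquad\Phi_R(d,\delta)=\sum_{|\la|>R}c_\la\KK e_{\la'} .
$$
In the first formula $T_0$ is taken on $S^*$. We have $\Psi=\sum c_\la e_{\la'}$ on $S^*$ in the sense of distributions, and $\Psi(0,0)=0$.

The derivative of $\Psi$ at the origin is $(d,\delta)\mapsto T_0d+T_1(\kappa\delta)$. For $0<x<1$ the fiber of $S^*$ is a fixed set of $\#P+k\le2n$ points. So this derivative is onto, by Lemma \ref{rank}. Let $B$ be a bounded right inverse. The functions $\hat r_i$ decay rapidly in horizontal strips, and hence $\Phi_R$ and its derivative tend to zero uniformly near the origin as $R\to\infty$. For large $R$ the map $h\mapsto h-\Psi(Bh)+\Phi_R(Bh)$ is therefore a contraction of a small ball in $L^2(S^*)$. Its fixed point gives a solution of
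$$
\Psi(d,\delta)=\Phi_R(d,\delta),
$$
and this solution tends to zero as $R\to\infty$.

For this solution $\sum c_\la e_{\la'}$ vanishes on $S^*\setminus\bigcup U_i^*$. By \eqref{support}, $\sum_\la c_\la\KK e_{\la'}=0$. So the equation can be rewritten as
$$
\sum_\la c_\la\tilde e_\la=0\ \text{ on }S^*,\qquad\text{where}\quad
\tilde e_\la=\begin{cases}(I+\KK)e_{\la'},&|\la|\le R,\\ e_{\la'},&|\la|>R.\end{cases}
$$
On each component of $S^*$ the function $\tilde e_\la$ is a constant multiple of $e_{\la'}$. For $y\in S$ the interval $y-J$ lies in the same component of $S^*$ as $y$. Convolving with $\chi\in C_c^\infty(J)$ we therefore get
\begin{equation}\label{relations}
\sum_\la c_\la\hat\chi(\la')\tilde e_\la=0\quad\text{in }L^2(S).
\end{equation}
By continuity this holds for all $\chi\in L^2(J)$.

Let $\tilde T$ be the synthesis operator of $\{\tilde e_\la\}$ in $L^2(S)$. By \eqref{taylor} and the decay of $\hat r_i$, it tends in norm to $(I+\KK)T_0$ as $R\to\infty$. The operator $\chi\mapsto(c_\la\hat\chi(\la'))$ tends in norm to the isomorphism of $L^2(J)$ onto $\ker T_0$ given by \eqref{kernel}. So, for large $R$, its range and $X=(\ker T_0)^\perp$ together span $\ell^2$. By \eqref{relations}, $\ran\tilde T=\tilde TX$. Since $(I+\KK)T_0$ is bounded below on $X$, this range is closed, and the projection onto it tends in norm to the projection onto $(I+\KK)M_0$.

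Finally, for large $R$ the points $\la'$ are distinct and lie in $\Sigma$, and $c_\la\ne0$. The values $\hat\chi(\la')$, $|\la|\le R$, can be prescribed arbitrarily. Thus \eqref{relations} shows that $\ran\tilde T=E(\{\la':|\la|>R\})\in\mathcal C(S)$.
\end{proof}

\begin{lemma}\label{det}
There are $y_1,\dots,y_m\in Y_0$ and $\xi\in\R$ such that $\det\bigl(\widehat{y_l1_{U_i}}(\xi)\bigr)_{l,i}\ne0$.
\end{lemma}

\begin{proof}
Take $\xi\in A$ and put $z_0=e^{-i\xi}$. Let $\psi$ be a function supported very close to $1/2$, with $\hat\psi(\xi)\ne0$. To a Laurent polynomial $H(z)=\sum H_jz^j$ with exponents in $P\cup\{a_1,\dots,a_k\}$ assign the function $y=\sum H_j\psi(\cdot-j)\in L^2(S)$. If $H(e^{-i\alpha})=0$ for all $\alpha\in A$, then $y\in Y_0$. Such $H$ form a space of dimension at least $k-1$.

Split $H=H^1+\dots+H^k$ according to the components of $S$. If all the numbers $H^j(z_0)$ are zero, then $H(z)/(1-z_0/z)$ has exponents in $P$ and vanishes at the other $\#P$ points $e^{-i\alpha}$. By Lemma \ref{rank}, $H=0$. So $H\mapsto(H^j(z_0))_{j\le k}$ maps our space onto the hyperplane of vectors with zero sum. Since $m<k$, any $m$ of the values $H^j(z_0)$ can be prescribed.
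\end{proof}

\subsection{Choice of the operator $\KK$}
We return to the open set $S$. Let $W$ be the union of the supports of $v_1,\dots,v_m,f$, and let $\eps>0$ be small. The constants below depend only on $S$ and on these functions.

Since $S$ has infinitely many components, we can choose $m$ of them which miss $W$ and have total length at most $\eps^2$. Take $\beta_0<\frac14\dist(W,\R\setminus S)$ so small that each of them is longer than $2\beta_0$. Put $\sigma=\eps^2$. By Dirichlet's theorem there are arbitrarily small $h>0$ such that all endpoints of $S^{\beta_0}$ are within $\sigma h/4$ of $h\Z$. For such a small $h$ and $\beta=\beta_0+(1-\sigma)h/2$, the set $h^{-1}S^\beta$ has the form \eqref{special}.

We apply Subsection \ref{deform} to this set and return to the original scale. Let $U_1,\dots,U_m$ be the parts of $S^\beta$ in the chosen components, and fix $u_i\in U_i$. The functions from $Y_0\subset L^2(S^\beta)$ are supported on a set of measure $O(\eps^2)$. Therefore
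\begin{equation}\label{thin}
|(y,f)|+\sum_l|(y,v_l)|\lesssim\eps\|y\|,\qquad y\in Y_0 .
\end{equation}

Consider the determinant
$$
\Theta(y_1,\dots,y_m;z)=\det\bigl(e^{izu_i}\widehat{y_l1_{U_i}}(z)\bigr)_{l,i}.
$$
It is the Fourier transform of an integrable function supported in $[-\eps^2,\eps^2]$. The supremum of $|\Theta|$ over real $z$ and unit vectors $y_l\in Y_0$ is finite, and it is positive by Lemma \ref{det}. Choose such $z$ and $y_l$ for which $|\Theta|$ is at least half of this supremum. A translation of $A$ multiplies $Y_0$ by an exponential, so we may assume that $z=0$. Put
$$
F_l(y;z)=\frac{\Theta(y_1,\dots,y_{l-1},y,y_{l+1},\dots,y_m;z)}{\Theta(y_1,\dots,y_m;0)},\qquad
\widehat{\mathcal Ly}(z)=\sum_{l=1}^m\hat v_l(z)F_l(y;z).
$$
For $y\in Y_0$ the function $F_l(y;\cdot)$ has type at most $\eps^2$ and is bounded by $2\|y\|$ on $\R$. By Bernstein's inequality, $|F_l(y;\xi)-F_l(y;0)|\le2\eps^2|\xi|\|y\|$ for real $\xi$. Hence, in the norm of $L^2$,
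\begin{equation}\label{almost}
\mathcal Ly=\sum_lF_l(y;0)v_l+O(\eps^2\|y\|),\qquad\text{and in particular}\quad\mathcal Ly_l=v_l+O(\eps^2).
\end{equation}

Expanding each determinant along the row containing $y$, we can write
$$
-\eps^{-1}\mathcal Ly=\sum_i(y1_{U_i})*\bar r_i,\qquad r_i\in C_c^\infty(\R),\quad\supp r_i\subset W-u_i+[-\eps^2,\eps^2].
$$
Condition \eqref{support} holds when $\eps$ and $h$ are small. For the corresponding operator $\KK$, the orthogonal complement of $(I+\KK)M_0$ in $L^2(S^\beta)$ is
$$
Y=(I-\KK^*)Y_0=\{\eps y+\mathcal Ly:y\in Y_0\}.
$$
Taking $y=y_l$ we get $\dist(v_l,Y)\lesssim\eps$. Next, let $g=\eps y+\mathcal Ly$ be any element of $Y$, and let $V$ be the span of the $v_l$. By \eqref{thin} and \eqref{almost},
$$
\|g\|\ge\dist(g,V)\ge\tfrac12\eps\|y\|,\qquad|(g,f)|\lesssim\eps^2\|y\| .
$$
Thus $\|\PP_Yf\|\lesssim\eps$. Lemmas \ref{shrink} and \ref{graph} give $\Delta(S)\le\Delta(S^\beta)\lesssim\eps^2$. Since $\eps$ is arbitrary, Proposition \ref{key} is proved. \qed

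\section{Proofs of the main theorems}\label{s5}

\subsection{Proof of Theorem \ref{dense}}
Assume (a). Proposition \ref{key}, applied to longer and longer initial segments of an orthonormal basis of $f^\perp$, shows that every line $\CC f$ belongs to $\mathcal C(S)$.

If $M\in\mathcal C(S)$ and $\la\in\Sigma$, then $M+\CC e_\la\in\mathcal C(S)$. This is trivial if $e_\la\in M$; otherwise add $\la$ to the approximating sets. Now let $M\in\mathcal C(S)$ be finite-dimensional, let $f\perp M$, and let $\PP_{E(\Gamma_l)}\to\PP_{\CC f}$ with finite $\Gamma_l\subset\Sigma$. The subspaces
$$
M+E(\Gamma_l)=E(\Gamma_l)\oplus(I-\PP_{E(\Gamma_l)})M
$$
belong to $\mathcal C(S)$ and converge to $M\oplus\CC f$. By induction $\mathcal C(S)$ contains all finite-dimensional subspaces, and hence all closed subspaces.

Conversely, let $S$ be a union of $k$ intervals, and let $Y\subset L^2(S)$ be a space of step functions of dimension $k+1$. Suppose that $\PP_{E(\La_l)}\to\PP_{Y^\perp}$. Fix a real $z\notin\bigcup\La_l$. For large $l$ the space $(I-\PP_{E(\La_l)})Y$ contains a unit vector $g_l$ which is orthogonal to $e_z$ on each of the $k$ intervals. The function
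$$
u_l(x)=\int_{-\infty}^xe^{iz(x-t)}g_l(t)\,dt
$$
vanishes off $S$. It is orthogonal to $E(\La_l)$, because $i(w-z)\hat u_l(w)=\hat g_l(w)$. Along a subsequence $g_l\to g\in Y$ with $\|g\|=1$, and then $u_l\to u\in Y$, where $u'-izu=g$. But $u$ is a continuous step function with compact support, so $u=0$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{main}}
If $S$ is a finite union of intervals, apply Theorem \ref{B}(i). Otherwise fix a dense sequence $(h_n)$ in $L^2(S)$ and numbers $\eps_n>0$ with $\sum n\eps_n\le\eta/4$. We construct finite sets $\La_n$ and radii $R_n$ by induction.

Put $V=E(\La_1\cup\dots\cup\La_{n-1})$. Choose a unit vector $f\perp V$ with $\dist(h_n,V+\CC f)<1/n$. We may take $f$ not proportional to any $e_\la$, since the multiples of exponentials form a $\sigma$-compact set. By Theorem \ref{dense} there are finite sets $\Gamma_l\subset\{|\Im z|<\eta/n\}$ with $\PP_{E(\Gamma_l)}\to\PP_{\CC f}$. These sets eventually leave every disc, for otherwise some $e_\la$ would belong to $\CC f$. So, for large $l$, the set $\La_n=\Gamma_l$ satisfies
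$$
\min_{\la\in\La_n}|\la|\ge R_{n-1},\qquad\|\PP_{E(\La_n)}\PP_V\|\le\eps_n,\qquad\dist(h_n,V+E(\La_n))<1/n .
$$
Put $R_n=1+\max_{\la\in\La_n}|\la|$.

Let $\La=\bigcup\La_n$. The third inequality shows that $\mathcal E(\La)$ is complete. By the second, for any finite family $f_n\in E(\La_n)$,
$$
\Bigl|\,\Bigl\|\sum f_n\Bigr\|^2-\sum\|f_n\|^2\Bigr|\le2\sum_{k<n}\eps_n\|f_k\|\|f_n\|\le\frac\eta2\sum\|f_n\|^2 .
$$
Hence $(f_n)\mapsto\sum f_n$ extends to an isomorphism of the orthogonal sum of the spaces $E(\La_n)$ onto $L^2(S)$. Finitely many distinct exponentials are linearly independent on $S$, so $\mathcal E(\La)$ is minimal. The components $f_n$ of a function $f$ are then the bracketed sums of its series \eqref{series}, and \eqref{brackets} holds with $C=1+\eta$. \qed

\end{document}
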